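\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\exc}{\mathbin{{-}\mkern-5mu{<}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ter}{\mathrm{Ter}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\VT}{\mathit{VT}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\CDom}{\mathcal{CD}}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\calc}{\mathsf{LBIQ}}
\newcommand{\ov}{\overline}
\newcommand{\at}[2]{#1\,{:}\,#2}
\newcommand{\pf}[2]{{+}\at{#1}{#2}}
\newcommand{\nf}[2]{{-}\at{#1}{#2}}
\newcommand{\lr}[1]{({#1}\mathrm{L})}
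\newcommand{\rr}[1]{({#1}\mathrm{R})}

\title{First-Order Bi-Intuitionistic Logic Revisited:\\
Completeness and Cut-Elimination via Two Rule Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyon, Shillito, and Tiu gave polytree sequent calculi for first-order
bi-intuitionistic logic with increasing and with constant domains, and proved
soundness, completeness, and cut-elimination. We give much shorter proofs for the
same calculi and the same semantics. All logical rules are read as instances of two
dual schemes. A term model with one extra isolated world then yields completeness for
arbitrary sequents, where the original theorem covers sequents of one special form.
Admissibility of cut follows in full generality, without any lemma about structural
rules. We also recover a syntactic cut-elimination algorithm, with three cases, from
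a single transformation of proofs. As a by-product, we obtain a semantics for the
calculus without the domain shift rule, which those authors left open.
\end{abstract}

\section{Introduction}

Bi-intuitionistic logic~\cite{Rau80} adds to intuitionistic logic a connective
$\exc$, called \emph{exclusion}, which looks backward in a Kripke model as implication
looks forward. It interacts badly with the usual quantifier axioms: together they
prove $\forall x(p(x)\lor q)\imp\forall x\,p(x)\lor q$, which fails when domains grow.
Lyon, Shillito, and Tiu~\cite{LST} overcame this with a calculus $\calc(\ID)$ for
increasing domains, whose sequents are polytrees that record where each variable
exists. Their main result is that this calculus and its constant domain variant
$\calc(\CDom)$ are sound, are complete, and admit cut.

Their proof has two parts. Completeness is obtained from a proof-search procedure with
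one phase for each rule, and only for sequents $\at{w}{\vec x}\vdash\at{w}{\phi}$ in
which $\vec x$ lists the free variables of $\phi$. As they point out, this gives
neither cut admissibility for other sequents nor a way of permuting cuts out of a
proof. Cut is therefore eliminated by a separate argument, which takes fifteen
admissibility and invertibility lemmas followed by sixteen cases.

In this paper, we prove the same result with three observations.
\begin{enumerate}
\item Every connective has one side of the sequent on which it asserts that certain
witnesses exist. On the other side, it denies this. The fourteen rules for
connectives, quantifiers, $\top$, and $\bot$ are thus instances of two schemes, and
each proof below treats only these two.
\item The restriction on completeness can be dropped. A variable that is available at
no label can be placed in an isolated world, which no formula evaluated at a label can
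see. With this world, one chain of unprovable sequents refutes \emph{any} unprovable
sequent (Theorem~\ref{thm:complete}). Cut is then admissible because it is sound
(Corollary~\ref{cor:cut}), so the second part of the original proof is not needed.
\item If an algorithm is wanted as well, one transformation of proofs suffices: a proof
of $S$ can be replayed in any sequent that \emph{covers} $S$
(Lemma~\ref{lem:cover}). The target sequent is given in advance, so its polytree shape
never has to be restored. Cut-elimination then has three cases
(Theorem~\ref{thm:cut}).
\end{enumerate}
We take the definitions from~\cite{LST}, and use none of its results.

The underlying methods are classical. Grouping signed formulae by the shape of their
rules is Smullyan's uniform notation~\cite{Smu68}, used with labels by
Fitting~\cite{Fit83}. Reading a model off a saturated branch goes back to
Hintikka~\cite{Hin55}, and is also the basis of the completeness proof in~\cite{LST}.
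Our isolated world simulates the outer domain of quantified modal logic~\cite{Kri63}.
Reducing a cut by inverting one premise and inducting on the other is the method of
Sch\"utte and Tait (see~\cite{Tai68}). Covering combines homomorphisms between
sequents, which Lyon~\cite{Lyo26} uses for loop-checking, with closure conditions like
the evaluation relations of~\cite{FFF15}. It replaces the operations on polytrees that
\cite{LST} develops from the work of Pinto and Uustalu~\cite{PU18}. Among later works,
Kirst and Shillito~\cite{KS25} give a succinct completeness proof for first-order
bi-intuitionistic logic, but for constant domains. Lyon and Orlandelli~\cite{LO26}
study related calculi for quantified modal logics with outer domains, and again reach
cut-elimination through a series of admissible structural rules. We know of no earlier
simplification of the proofs in~\cite{LST}.

\medskip\noindent\textbf{Outline of Paper.}
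Section~\ref{sec:prelim} fixes the language and its models. Section~\ref{sec:systems}
presents the calculi and proves the main result, along with conservativity over
intuitionistic logic. Section~\ref{sec:cut}, which uses no semantics, gives the
cut-elimination algorithm. Section~\ref{sec:conclusion} concludes with the semantics of
the calculus without domain shift.

\section{Logical Preliminaries}\label{sec:prelim}

Fix a countably infinite set $\Var$ of variables, and countably infinite sets of
function symbols and predicates of each arity $n\geq 0$. For $X\subseteq\Var$, let
$\Ter(X)$ be the set of terms whose variables lie in $X$; it contains all constants.
Put $\Ter=\Ter(\Var)$, and let $\VT(\vec t\,)$ be the set of variables in the terms
$\vec t$. Formulae are given by
\[
\phi ::= p(\vec t\,)\mid\bot\mid\top\mid\phi\land\phi\mid\phi\lor\phi\mid
\phi\imp\phi\mid\phi\exc\phi\mid\exists x\phi\mid\forall x\phi .
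\]
We identify formulae that differ only in the names of bound variables, and
substitution avoids capture. The \emph{complexity} of a formula is its number of binary
connectives and quantifiers.

\begin{definition}[Model]\label{def:model}
A \emph{model} $M=(W,\leq,U,D,I_1,I_2)$ consists of a non-empty preorder $(W,\leq)$,
non-empty sets $D(w)$ for $w\in W$ with union $U$, a function $I_1(f):U^n\to U$ for
each $n$-ary function symbol $f$, and sets $I_2(w,p)\subseteq U^n$ for each $n$-ary
predicate $p$, such that:
\begin{itemize}
\item[(ID)] if $w\leq u$, then $D(w)\subseteq D(u)$;
\item[(F)] $\vec a\in D(w)^n$ iff $I_1(f)(\vec a)\in D(w)$ (for $n=0$: constants exist
at every world);
\item[(P)] $I_2(w,p)\subseteq D(w)^n$;
\item[(M)] if $w\leq u$, then $I_2(w,p)\subseteq I_2(u,p)$.
\end{itemize}
$\ID$ is the class of all models, and $\CDom$ is the class of those with $D(w)=U$ for
all $w$.
\end{definition}

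An \emph{assignment} $\alpha:\Var\to U$ extends to terms through $I_1$. By (F) and
induction on $t$,
\begin{equation}\label{eq:terms}
\alpha(t)\in D(w)\quad\text{iff}\quad\alpha(x)\in D(w)\text{ for all }x\in\VT(t).
\end{equation}

\begin{definition}[Semantics]\label{def:sem}
In a model $M$, the relation $w,\alpha\Vdash\phi$ treats $\bot,\top,\land,\lor$
classically at $w$, and:
\begin{itemize}
\item $w,\alpha\Vdash p(\vec t\,)$ iff $\alpha(\vec t\,)\in I_2(w,p)$;
\item $w,\alpha\Vdash\phi\imp\psi$ iff no $u\geq w$ has $u,\alpha\Vdash\phi$ and
$u,\alpha\nVdash\psi$;
\item $w,\alpha\Vdash\phi\exc\psi$ iff some $u\leq w$ has $u,\alpha\Vdash\phi$ and
$u,\alpha\nVdash\psi$;
\item $w,\alpha\Vdash\exists x\phi$ iff $w,\alpha[a/x]\Vdash\phi$ for some $a\in D(w)$;
\item $w,\alpha\Vdash\forall x\phi$ iff $u,\alpha[a/x]\Vdash\phi$ for all $u\geq w$ and
$a\in D(u)$.
\end{itemize}
\end{definition}

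\begin{proposition}\label{prop:mono}
If $w,\alpha\Vdash\phi$ and $w\leq u$, then $u,\alpha\Vdash\phi$.
\end{proposition}
\begin{proof}
By induction on $\phi$, using (M) for atomic formulae, (ID) for $\exists$, and
transitivity for $\imp$, $\exc$, and $\forall$.
\end{proof}

\section{Polytree Sequent Systems}\label{sec:systems}

From now on, fix $\cls\in\{\ID,\CDom\}$ and a countably infinite set $\Lab$ of labels.
A \emph{constraint} is an expression $wRu$ or $\at{w}{t}$, with $w,u\in\Lab$ and
$t\in\Ter$. The constraints $wRu$ are \emph{relational atoms}, and the constraints
$\at{w}{x}$ with $x\in\Var$ are \emph{domain atoms}. A \emph{signed formula} $A$ is an
expression $\pf{w}{\phi}$ or $\nf{w}{\phi}$, and its \emph{complement} $\ov A$ is
obtained by changing the sign.

\begin{definition}[Polytree Sequent]
A \emph{sequent} is a non-empty finite multiset of relational atoms, domain atoms, and
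signed formulae, whose relational atoms, with directions ignored, form a tree on the
set of all labels occurring in it.
\end{definition}

This is the sequent $\mathcal R,\mathcal T,\Gamma\vdash\Delta$ of~\cite{LST}, with the
members of $\Gamma$ marked $+$ and those of $\Delta$ marked $-$. Commas denote multiset
union.

\subsection{Semantics and Proof Systems}

\begin{definition}[Sequent Semantics]
A \emph{valuation} consists of a model in $\cls$, a map $\iota:\Lab\to W$, and an
assignment $\alpha$. Under it, $wRu$ is \emph{true} iff $\iota(w)\leq\iota(u)$;
$\at{w}{t}$ is true iff $\alpha(t)\in D(\iota(w))$; $\pf{w}{\phi}$ is true iff
$\iota(w),\alpha\Vdash\phi$; and $\nf{w}{\phi}$ is true iff $\pf{w}{\phi}$ is not. A
valuation \emph{refutes} a sequent if it makes all its members true. A sequent is
\emph{valid} if no valuation refutes it.
\end{definition}

In particular, $\vdash\at{w}{\phi}$ is valid iff $\phi$ is forced at every world of
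every model in $\cls$ under every assignment. The side conditions of the rules use a
syntactic counterpart of truth.

\begin{definition}[Reachable, Available]
Let $X$ be a collection, possibly infinite, of atoms and signed formulae. Let $\leq_X$
be the reflexive and transitive closure on $\Lab$ of $\{(w,u)\mid wRu\in X\}$, and put
\[
D_X(w)=\begin{cases}
\Ter(\{x\mid \at{v}{x}\in X\text{ for some }v\leq_X w\})&\text{if }\cls=\ID,\\
\Ter&\text{if }\cls=\CDom.
\end{cases}
\]
We say that $wRu$ \emph{holds in} $X$ if $w\leq_X u$, and that $\at{w}{t}$
\emph{holds in} $X$ if $t\in D_X(w)$.
\end{definition}

Note that $w\leq_X u$ implies $D_X(w)\subseteq D_X(u)$.

The signed formulae $E$ in the first column of Figure~\ref{fig:calc} are called
\emph{existential}, and their complements \emph{universal}. Every signed formula is
existential, universal, or of the form ${\pm}\at{w}{p(\vec t\,)}$. A \emph{parameter}
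is a pair $\tau=(u,t)\in\Lab\times\Ter$. To $E$ and $\tau$, the table assigns a list
$G_E(\tau)$ of constraints, the \emph{guard}, and a list
$C_E(\tau)=C^1_E(\tau),\dots,C^k_E(\tau)$ of \emph{components}, where $0\leq k\leq2$.
Components have smaller complexity than $E$.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|c|c}
E & G_E(u,t) & C_E(u,t) & (ex) & (un)\\ \hline
\pf{w}{\top} & & & & \rr{\top}\\
\nf{w}{\bot} & & & & \lr{\bot}\\
\pf{w}{\phi\land\psi} & & \pf{w}{\phi},\ \pf{w}{\psi} & \lr{\land} & \rr{\land}\\
\nf{w}{\phi\lor\psi} & & \nf{w}{\phi},\ \nf{w}{\psi} & \rr{\lor} & \lr{\lor}\\
\nf{w}{\phi\imp\psi} & wRu & \pf{u}{\phi},\ \nf{u}{\psi} & \rr{\imp} & \lr{\imp}\\
\pf{w}{\phi\exc\psi} & uRw & \pf{u}{\phi},\ \nf{u}{\psi} & \lr{\exc} & \rr{\exc}\\
\pf{w}{\exists x\phi} & \at{w}{t} & \pf{w}{\phi(t/x)} & \lr{\exists} & \rr{\exists}\\
\nf{w}{\forall x\phi} & wRu,\ \at{u}{t} & \nf{u}{\phi(t/x)} & \rr{\forall} & \lr{\forall}
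\end{array}
\]
\[
\frac{}{X,\ \pf{w}{p(\vec t\,)},\ \nf{u}{p(\vec t\,)}}\;(ax)
\qquad\qquad
\frac{X,\ \pf{w}{p(\vec t\,)},\ \{\at{w}{x}\mid x\in\VT(\vec t\,)\}}
     {X,\ \pf{w}{p(\vec t\,)}}\;(ds)
\]
\[
\frac{X,\ G_E(u,y),\ C_E(u,y)}{X,\ E}\;(ex)
\qquad\quad
\frac{X,\ [\ov E],\ \ov{C^1_E(\tau)}\quad\cdots\quad X,\ [\ov E],\ \ov{C^k_E(\tau)}}
     {X,\ \ov E}\;(un)
\]
\textbf{Side Conditions.} In $(ax)$, $w\leq_X u$. The domain shift rule $(ds)$ is
present only if $\cls=\ID$. In $(ex)$, $k\geq1$, and the label $u$ and variable $y$ do
not occur in the conclusion. In $(un)$, the guard $G_E(\tau)$ holds in $X$; the copy
$[\ov E]$ is omitted in the rows for $\land$ and $\lor$, and kept otherwise.
\caption{The system $\calc(\cls)$. An empty guard or component entry is an empty list.}
\label{fig:calc}
\end{figure}

Figure~\ref{fig:calc} defines $\calc(\cls)$. Writing out $(ex)$ and $(un)$ row by row
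gives exactly the rules of~\cite{LST} named in the last two columns, so only the
notation has changed. The signed formulae displayed in a conclusion are
\emph{principal}. If the conclusion of a rule is a sequent, then so are its premises:
$(ex)$ attaches at most one new leaf, and the guard in $(un)$ ensures that the
components carry labels of the conclusion. Read upward, no rule removes a relational
atom, a domain atom, or a signed atomic formula.

\subsection{Soundness and Completeness}

The table is a restatement of the semantics, in the following sense.

\begin{lemma}\label{lem:table}
Fix a valuation and an existential $E$.
\begin{enumerate}
\item Let $u$ and $y$ not occur in $E$. Then $E$ is true iff all of $G_E(u,y),C_E(u,y)$
can be made true by changing only the values of $u$ and $y$.
\item If all of $G_E(v,t),C_E(v,t)$ are true for some parameter $(v,t)$, then $E$ is
true.
\end{enumerate}
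\end{lemma}
\begin{proof}
In each row, (1) is the clause of Definition~\ref{def:sem} for that connective, negated
if the sign is $-$. For (2), give $u$ and $y$ the values $\iota(v)$ and $\alpha(t)$,
and apply (1).
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every sequent provable in $\calc(\cls)$ is valid.
\end{theorem}
\begin{proof}
It suffices to show that if a valuation refutes the conclusion $S$ of an inference,
then some premise is refutable. Every constraint that holds in $S$ is true, by
transitivity, (ID), and~\eqref{eq:terms}, or by $D(w)=U$ when $\cls=\CDom$. Hence the
rule is not $(ax)$, by (M). For $(ds)$, the new atoms are true by (P)
and~\eqref{eq:terms}. For $(ex)$, change the values of the fresh $u$ and $y$ as in
Lemma~\ref{lem:table}(1). For $(un)$, the guard is true and $E$ is not, so by
Lemma~\ref{lem:table}(2) the complement of some component is true.
\end{proof}

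\begin{theorem}[Completeness]\label{thm:complete}
Every valid sequent is provable in $\calc(\cls)$.
\end{theorem}
\begin{proof}
Let $S_0$ be an unprovable sequent. We construct a valuation that refutes it.

\smallskip\noindent\emph{The chain.}
List the pairs $(A,\tau)$ of a signed formula and a parameter so that each occurs
infinitely often. Given an unprovable $S_n$ and the $n$-th pair $(A,\tau)$, look for an
inference with conclusion $S_n$ and principal formula $A$, by $(ds)$, by $(ex)$ with any
fresh $u,y$, or by $(un)$ with parameter $\tau$. If there is one, it has an unprovable
premise, which we take as $S_{n+1}$. Otherwise, put $S_{n+1}=S_n$. Let $H$ be the set of
all members of all $S_n$. We claim:
\begin{itemize}
\item[(H1)] if $\pf{w}{p(\vec t\,)}\in H$ and $w\leq_H u$, then
$\nf{u}{p(\vec t\,)}\notin H$;
\item[(H2)] if $\pf{w}{p(\vec t\,)}\in H$, then the terms $\vec t$ lie in $D_H(w)$;
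\item[(H3)] if $E\in H$ is existential, then $G_E(\tau),C_E(\tau)\subseteq H$ for some
$\tau$;
\item[(H4)] if $\ov E\in H$ is universal and $G_E(\tau)$ holds in $H$, then
$\ov{C^i_E(\tau)}\in H$ for some $i$.
\end{itemize}
A constraint that holds in $H$ does so because of finitely many atoms, so it holds in
$S_n$ for all large $n$. A failure of (H1) would thus make some $S_n$ an instance of
$(ax)$. Claim (H2) is trivial for $\CDom$, and is ensured by a $(ds)$ step for $\ID$.
Claim (H3) is trivial if $k=0$. If $k\geq1$, then $E$ stays in the chain until $(ex)$ is
applied to it, which happens when $E$ is next listed. For (H4), suppose first that some
step removes $\ov E$. That step adds the complement of a component, and $E$ is in the
row for $\land$ or $\lor$, where $\tau$ plays no role. If no step removes $\ov E$, then
$(un)$ applies to $\ov E$ with parameter $\tau$ at all large stages, and $(\ov E,\tau)$
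is listed at one of them.

\smallskip\noindent\emph{The model.}
Let $W=\Lab\cup\{*\}$, ordered by $\leq_H$ on $\Lab$, where the new world $*$ is
comparable only with itself. For $u\in\Lab$, put
\begin{gather*}
U=D(*)=\Ter,\qquad D(u)=D_H(u),\qquad I_1(f)(\vec t\,)=f(\vec t\,),\\
I_2(*,p)=\emptyset,\qquad
I_2(u,p)=\{\vec t\mid\pf{w}{p(\vec t\,)}\in H\text{ for some }w\leq_H u\}.
\end{gather*}
Each domain has the form $\Ter(X)$, so it is non-empty and (F) is satisfied. The union
of the domains is $U$ because of $*$. Conditions (ID) and (M) follow from transitivity,
and (P) from (H2) and (ID). If $\cls=\CDom$, all domains equal $U$. So this is a model
in $\cls$. Let $\iota(w)=w$ and $\alpha(x)=x$. Then every term denotes itself, and a
constraint is true iff it holds in $H$. In particular, the atoms in $H$ are true.

\smallskip\noindent\emph{Truth.}
We show by induction on complexity that every signed formula in $H$ is true. For
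$\pf{w}{p(\vec t\,)}$ this is the definition of $I_2$, and for $\nf{w}{p(\vec t\,)}$ it
is (H1). An existential $E\in H$ is true by (H3), the induction hypothesis, and
Lemma~\ref{lem:table}(2). Finally, let $\ov E\in H$ be universal, and suppose that $E$
is true. Lemma~\ref{lem:table}(1) gives a world and an element as witnesses. The element
is a term. The world, if the row uses it, is comparable with the label of $E$, so it is
a label and not $*$. Hence all of $G_E(\tau),C_E(\tau)$ are true for some parameter
$\tau$. Then $G_E(\tau)$ holds in $H$, so by (H4) and the induction hypothesis some
$\ov{C^i_E(\tau)}$ is true, a contradiction.

All members of $S_0$ lie in $H$, so the valuation refutes $S_0$.
\end{proof}

\begin{remark}
The world $*$ is used in two ways. For $\cls=\ID$ and the sequent
$\vdash\at{w}{\forall x\,p(x)\imp p(y)}$, the variable $y$ never becomes available at a
label, yet it needs a value in $U$. The completeness theorem of~\cite{LST} excludes
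such sequents. For $\vdash\at{w}{\forall x\,p(x)\lor\forall x\,q(x)}$, the two
eigenvariables $y,z$ are never available at a common label, so $f(y,z)$ lies in no
$D_H(u)$. Thus $\bigcup_u D_H(u)$, which is the universe chosen in~\cite{LST}, need not
be closed under function symbols. Adding $*$ settles this point too.
\end{remark}

The cut rule of~\cite{LST} reads as follows in our notation:
\[
\frac{S,\ \nf{w}{\phi}\qquad S,\ \pf{u}{\phi}}{S}\;(cut),
\qquad\text{where }w\leq_S u .
\]

\begin{corollary}[Cut Admissibility]\label{cor:cut}
For every sequent $S$, if both premises of $(cut)$ are provable in $\calc(\cls)$, then
so is $S$.
\end{corollary}
\begin{proof}
Otherwise some valuation refutes $S$, by Theorem~\ref{thm:complete}. It refutes neither
premise, by Theorem~\ref{thm:sound}. So $\phi$ is forced at $\iota(w)$ but not at
$\iota(u)\geq\iota(w)$, contrary to Proposition~\ref{prop:mono}.
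\end{proof}

This completes the proof of the main result of~\cite{LST}.

\subsection{The Intuitionistic Fragment}

If intuitionistic validity is defined by Definition~\ref{def:sem}, conservativity is
just the case $\vdash\at{w}{\phi}$ of Theorems~\ref{thm:sound} and~\ref{thm:complete}.
Since (F) is stronger than the customary condition on functions, we also check it
against the customary semantics. An \emph{ordinary} Kripke model attaches a classical
structure with domain $D(w)$ to each world of a preorder, so that for $w\leq u$ we have
$D(w)\subseteq D(u)$ and the inclusion is a homomorphism. Free variables take values in
the domain of the world of evaluation.

\begin{corollary}[Conservativity]
Let $\phi$ be a formula without $\exc$, with free variables $\vec x$. Then
$\at{w}{\vec x}\vdash\at{w}{\phi}$ is provable in $\calc(\ID)$ (in $\calc(\CDom)$) iff
$\phi$ is valid in all ordinary Kripke models (with constant domains).
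\end{corollary}
\begin{proof}
By Theorems~\ref{thm:sound} and~\ref{thm:complete}, it suffices to translate
counter-models. A valuation refuting the sequent gives an ordinary counter-model once
the functions are restricted to each $D(w)$. Conversely, take an ordinary counter-model
and regard its elements as new variables. Let $D'(w)$ consist of the terms over $D(w)$,
and add an isolated world whose domain consists of the terms over $\bigcup_w D(w)$.
Interpret function symbols by term formation. Let $p$ hold at $w$ of a tuple from
$D'(w)$ iff it holds there of the tuple of values, and let it be empty at the new world.
This is a model, with constant domains if the given one has them. The evaluation maps
$D'(w)\to D(w)$ are onto, commute with function symbols, and agree along $\leq$. By
induction, they preserve and reflect the forcing of formulae without $\exc$. Hence the
sequent is refuted.
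\end{proof}

\section{Cut-Elimination}\label{sec:cut}

We now give a second, purely syntactic proof of Corollary~\ref{cor:cut}, which
transforms the given proofs. Consider a proof of $S,\nf{w}{\phi\imp\psi}$ and a label
$u\geq_S w$. To reduce a cut, one needs a proof of $S,\pf{u}{\phi},\nf{u}{\psi}$.
In~\cite{LST} it is obtained by moving a branch of the polytree and merging two nodes.
We observe instead that the second sequent already contains everything that the first
asks for. The following definitions make this precise.

For a sequent $S$ and labels $w\leq_S w'$, write
\[
\pf{w}{\phi}\ \sqsubseteq_S\ \pf{w'}{\phi}
\qquad\text{and}\qquad
\nf{w'}{\phi}\ \sqsubseteq_S\ \nf{w}{\phi}.
\]
This relation is reflexive, and $A\sqsubseteq_S B$ iff $\ov B\sqsubseteq_S\ov A$. For
existential $E$ and $F$, we have:
\begin{equation}\label{eq:shift}
\begin{gathered}
\text{if $E\sqsubseteq_S F$ and $G_E(\tau)$ holds in $S$, then}\\
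\text{$G_F(\tau)$ holds in $S$ and $C^i_E(\tau)\sqsubseteq_S C^i_F(\tau)$ for all $i$.}
\end{gathered}
\end{equation}
Indeed, in the rows of Figure~\ref{fig:calc} with sign $+$, the letter $w$ is used only
in $uRw$, in $\at{w}{t}$, and in components with sign $+$, so it may be moved up. In the
rows with sign $-$, it is used only in $wRu$ and in components with sign $-$, so it may
be moved down.

\begin{definition}[Covering]\label{def:cover}
The constraints and signed formulae that a sequent $S$ \emph{covers} are defined
inductively. It covers:
\begin{itemize}
\item[(a)] every constraint that holds in $S$;
\item[(b)] every $B$ such that $A\sqsubseteq_S B$ for some $A\in S$;
\item[(c)] an existential $E$, if it covers all of $G_E(\tau),C_E(\tau)$ for some
$\tau$;
\item[(d)] $\ov E$, for $E$ in the row for $\land$ or $\lor$, if it covers the
complement of a component of $E$.
\end{itemize}
It covers a multiset if it covers every member. In particular, $S$ covers $S$.
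\end{definition}

\begin{lemma}\label{lem:up}
A premise $P$ of an inference covers everything that the conclusion $S$ covers.
\end{lemma}
\begin{proof}
By induction on Definition~\ref{def:cover}. As $P$ keeps all atoms of $S$, the only case
to check is (b), with $A\sqsubseteq_S B$ and $A$ removed by the inference. If $A$ is
existential, then $P$ contains $G_A(\tau),C_A(\tau)$ for some $\tau$. By
\eqref{eq:shift} for $P$, it covers $G_B(\tau),C_B(\tau)$, and hence $B$ by (c).
Otherwise $\ov A$ is in the row for $\land$ or $\lor$, and $P$ contains the complement
of one of its components. By (b), $P$ covers the complement of the corresponding
component of $\ov B$, and hence $B$ by (d).
\end{proof}

A \emph{substitution} $\sigma$ maps labels to labels and variables to terms. It commutes
with the table: $G_E(\tau)\sigma=G_{E\sigma}(\tau\sigma)$ and
$C_E(\tau)\sigma=C_{E\sigma}(\tau\sigma)$. The image $S\sigma$ of a sequent is a
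multiset of constraints and signed formulae, which need not be a sequent.

\begin{lemma}[Covering]\label{lem:cover}
If $S$ has a proof of height at most $h$ and a sequent $T$ covers $S\sigma$, then $T$
has a proof of height at most $h$.
\end{lemma}
\begin{proof}
The images of the atoms of $S$ hold in $T$. So the image of every constraint that holds
in $S$ holds in $T$, because $\leq_T$ is a preorder and the sets $D_T(w)$ increase along
it and are closed under function symbols. We argue by induction on $h$, according to the
last rule in the proof of $S$. In each case we apply at most one rule upward to $T$, and
its premises still cover $S\sigma$ by Lemma~\ref{lem:up}.

\smallskip\noindent$(ax)$.
Signed atomic formulae are covered only through (b). So $T$ contains
$\pf{w'}{p(\vec t\sigma)}$ and $\nf{u'}{p(\vec t\sigma)}$ with
$w'\leq_T w\sigma\leq_T u\sigma\leq_T u'$, and is an instance of $(ax)$.

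\smallskip\noindent$(ds)$.
Likewise, $T$ contains $\pf{w'}{p(\vec t\sigma)}$ with $w'\leq_T w\sigma$. Apply $(ds)$
to it. In the new premise, $\at{w\sigma}{x\sigma}$ holds for every $x\in\VT(\vec t\,)$.
So the new premise covers the image of the old one, and the induction hypothesis
applies.

\smallskip\noindent$(ex)$, with principal formula $E$ and fresh $u,y$.
If $T$ covers $E\sigma$ by (c), put $T'=T$. Otherwise $T$ contains some
$F\sqsubseteq_T E\sigma$; apply $(ex)$ to $F$ and let $T'$ be the premise. In both
cases, using \eqref{eq:shift} in the second, $T'$ covers
$G_{E\sigma}(v,t),C_{E\sigma}(v,t)$ for some $(v,t)$. Redefine $\sigma$ to send $u$ to
$v$ and $y$ to $t$, which leaves $S\sigma$ unchanged. Now $T'$ covers the image of the
old premise, and the induction hypothesis applies.

\smallskip\noindent$(un)$, with principal formula $\ov E$ and parameter $\tau$.
If $T$ covers $\ov{E\sigma}$ by (d), then it covers the image of one of the premises,
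and the induction hypothesis applies. Otherwise $T$ contains some $\ov F$ with
$E\sigma\sqsubseteq_T F$. The guard $G_{E\sigma}(\tau\sigma)$ holds in $T$, so by
\eqref{eq:shift} we may apply $(un)$ to $\ov F$ with parameter $\tau\sigma$. Also by
\eqref{eq:shift},
$\ov{C^i_F(\tau\sigma)}\sqsubseteq_T\ov{C^i_{E\sigma}(\tau\sigma)}$. Hence the $i$-th
new premise covers the image of the $i$-th old one, and the induction hypothesis applies
to each.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:up} and~\ref{lem:cover} show at once that all rules are
height-preserving invertible. The rules shown height-preserving admissible
in~\cite{LST}, such as weakening, contraction, substitution, merging of nodes, and
moving of branches or formulae, are instances of Lemma~\ref{lem:cover}: in each of them,
the conclusion covers an image of the premise.
\end{remark}

\begin{theorem}[Cut-elimination]\label{thm:cut}
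Proofs in $\calc(\cls)$ of the two premises of $(cut)$ can be effectively transformed
into a proof in $\calc(\cls)$ of its conclusion.
\end{theorem}
\begin{proof}
Throughout, ``by covering'' refers to Lemma~\ref{lem:cover} with the identity
substitution. If $w\leq_S u$, a proof of $S,\nf{w}{\phi}$ gives one of $S,\nf{u}{\phi}$
by covering. So it suffices to turn proofs of $S,A$ and $S,\ov A$ into a proof of $S$.
By symmetry, assume that $A$ is existential or of the form $\pf{u}{p(\vec t\,)}$. We use
a primary induction on the complexity of $A$ and a secondary induction on the height of
the proof of $S,\ov A$, and consider the last inference of that proof.

\smallskip\noindent\emph{Case 1: the displayed $\ov A$ is not principal.}
The premises are $S_i,\ov A$, where the $S_i$ are the premises of an inference with
conclusion $S$. The sequents $S_i,A$ are then the premises of an inference with
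conclusion $S,A$, so they are provable by Lemma~\ref{lem:up} and covering. The secondary
hypothesis gives proofs of all $S_i$, and we infer $S$.

\smallskip\noindent\emph{Case 2: $\ov A$ is principal in $(ax)$.}
Then $S$ covers $A$ by (b). So the proof of $S,A$ gives a proof of $S$ by covering.

\smallskip\noindent\emph{Case 3: $\ov A$ is principal in $(un)$, with parameter $\tau$.}
Write $C_i=C^i_A(\tau)$ for $1\leq i\leq k$. Each $S,\ov{C_i}$ is provable. Indeed,
either it is the $i$-th premise, or that premise is $S,\ov{C_i},\ov A$. In the latter
case $S,\ov{C_i},A$ is provable by covering, and the secondary hypothesis applies. Next,
$G_A(\tau)$ holds in $S$, so $S,C_1,\dots,C_k$ covers $S,A$ by (c) and is therefore
provable. For $i=k,\dots,1$ in turn, remove $C_i$ by the primary hypothesis, using
$S,C_1,\dots,C_{i-1},\ov{C_i}$, which is provable by covering. This leaves a proof of
$S$.

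\smallskip
Every covering used above comes with an explicit derivation from (a)--(d), and
Lemmas~\ref{lem:up} and~\ref{lem:cover} are recursions on such derivations and on
proofs. The transformation is therefore effective.
\end{proof}

Applying the theorem repeatedly to a topmost cut removes all cuts from a proof.

\section{Concluding Remarks}\label{sec:conclusion}

Lyon, Shillito, and Tiu~\cite{LST} ask which semantics corresponds to $\calc(\ID)$
without $(ds)$. The proofs above answer this. Condition (P) is used in
Theorem~\ref{thm:sound} only to justify $(ds)$. The rule $(ds)$ is used in
Theorem~\ref{thm:complete} only to obtain (H2), which serves only to verify (P).
Deleting these steps proves the following.

\begin{corollary}
A sequent is provable in $\calc(\ID)$ without $(ds)$ iff it is valid over the structures
of Definition~\ref{def:model} with condition \textup{(P)} omitted.
\end{corollary}

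In these structures a predicate may hold of an object that does not yet exist, as in the
outer domain semantics of modal logic~\cite{Kri63,LO26}. We have not revisited the
supplementary translation in~\cite{LST} of intuitionistic polytree proofs into Gentzen's
$\mathsf{LJ}$, on which none of the results above depends. It would be interesting to
see whether covering also shortens cut-elimination for the grammar-based reachability
rules of~\cite{LO26}.

\end{document}
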